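\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\trees}{trees}
\DeclareMathOperator{\ir}{ir}
\DeclareMathOperator{\fd}{fd}

\title{One lemma for two bijections on Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapoton, Ch\^atel, and Pons proved bijectively that the closed flows of an ordered forest are counted by a principal ideal of the Tamari lattice, and that the lower contacts and the initial rise of Tamari intervals are symmetrically distributed. We derive both results from one short lemma: for a fixed word of integers, the forests whose subtrees all have nonnegative (or all have positive) weight form a principal filter, if there are any. The lemma uses only the definition of a rotation. Applied to the descents of a Dyck path, it gives the bijection with flows. Applied to the \L{}ukasiewicz word, it gives an involution exchanging the two statistics.
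\end{abstract}

\maketitle

\section{Introduction}

Chapoton \cite{Chap} showed that the Tamari lattice on binary trees with $n$ nodes has
\begin{equation}
\frac{2}{n(n+1)}\binom{4n+1}{n-1}
\end{equation}
intervals, and this formula has prompted much bijective work. We return to two results of Chapoton, Ch\^atel, and Pons \cite{CCP}. One is a bijection exchanging the \emph{lower contacts} and the \emph{initial rise} of an interval, which explains a symmetry found by Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle \cite{BFP}. The other, \cite[Theorem 4.1]{CCP}, matches the elements below a given binary tree with the \emph{closed flows} of a forest, which come from Chapoton's work on the Pre-Lie operad \cite{Flows}.

The earlier bijective proofs first set up a model of Tamari intervals. Those of \cite{CCP} rely on the interval-posets of \cite{CP}, followed by two recursive decompositions for the first result and by an algorithm assigning sources to leaks for the second. Pons \cite{Pons} later factored the first bijection into simpler involutions, passing from interval-posets to \emph{grafting trees}. Fang \cite{Fang} reproved the theorem on flows by relating both sides to \emph{sticky trees}, and observed that the composite bijection can be described directly. Recently, Burcroff, Lee, and Mou \cite{BLM} presented a related model, the \emph{leafy trees}, also defined by inequalities on subtrees. Their reflection exchanges the initial rise with a statistic other than the contacts.

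Our purpose is to give proofs that need no preliminary theory of intervals, not even the comparison criterion of Huang and Tamari \cite{HT}. Instead of fixing a forest and studying its flows, we fix the inputs and let the forest vary. A rotation then adds one subtree sum to another and does nothing else. The closest precedent is due to Foissy, Menous, Novelli, and Thibon \cite[Propositions 5.7 and 5.8]{FMNT}, who move a restricted class of closed flows, called small, along the Tamari order with their inputs fixed.

Section~\ref{sec:forests} gives the definitions and our only lemma. Sections~\ref{sec:rise} and~\ref{sec:flows}, which are independent of each other, apply it to two classical encodings of a forest. The maps themselves are not new: the involution of Section~\ref{sec:rise} is that of \cite{Pons}, and the bijection of Section~\ref{sec:flows} is that of \cite{CCP}. The contribution is their common proof. It also gives the series of open flows announced at the end of \cite{CCP}.

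\section{Forests and words}
\label{sec:forests}

\subsection{Tamari lattice}

Write $x(A,B)$ for the binary tree with root $x$, left subtree $A$ and right subtree $B$. The Tamari order is generated by the \emph{rotations}
\[
y(x(A,B),C)\ \longrightarrow\ x(A,y(B,C)),
\]
which can be applied to any subtree and go upwards.

The \emph{final forest} of the empty tree is empty. That of $x(A,B)$ is the final forest of $A$, followed by one more tree, made of a root $x$ placed above the final forest of $B$. This is a bijection from binary trees to ordered forests. We write $F\mapsto T(F)$ for its inverse, and $G\le F$ for $T(G)\le T(F)$. The \emph{Dyck path} of a forest is obtained by walking around it from left to right, writing $U$ on entering a node and $D$ on leaving it. These conventions agree with \cite{CCP}.

All forests have $n\ge1$ nodes, numbered $1,\dots,n$ in preorder, that is, in the order in which the walk enters them. Roots count as siblings. The \emph{subtree} $F_x$ is the set made of $x$ and its descendants in $F$. It is a segment of integers starting at $x$, so we can speak of its prefixes and suffixes. The \emph{rightmost branch} of $F_x$ starts at $x$ and follows last children down to the largest node of $F_x$. We use two observations.

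\begin{itemize}
\item[(R)] On forests, a rotation takes consecutive siblings $x<y$ and makes $y$ the last child of $x$. It keeps the numbering, replaces $F_x$ by $F_x\sqcup F_y$, and changes no other subtree. A rotation can be undone at every node $x$ that has a child.
\item[(S)] A suffix of $F_x$, or of $\{1,\dots,n\}$, is closed under taking descendants. It is therefore a disjoint union of subtrees.
\end{itemize}

\subsection{The least forest of a word}

Fix $\varepsilon\in\{0,1\}$. Given a word of integers $w=(w_1,\dots,w_n)$, the \emph{weight} of a set of nodes $P$ is $w(P)=\sum_{x\in P}w_x$.

\begin{Definition}
The word $w$ \emph{fits} $F$ if $w(F_x)\ge\varepsilon$ for every node $x$. It is \emph{tight} on $F$ if, in addition, $w(P)<\varepsilon$ for every nonempty proper prefix $P$ of every subtree.
\end{Definition}

If $w$ is tight on $F$, then $F_x$ is the shortest nonempty segment starting at $x$ whose weight is at least $\varepsilon$. Hence \emph{a word is tight on at most one forest}.

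\begin{Lemma}
\label{lem:main}
If $w$ is tight on $G$, then $w$ fits $F$ if and only if $G\le F$.
\end{Lemma}

\begin{proof}
By (R), a rotation replaces one subtree weight by the sum of two. So $w$ fits every $F\ge G$.

Conversely, suppose that $w$ fits $F$. Undo rotations for as long as this can be done with $w$ still fitting. Subtrees shrink, so we stop at some $H\le F$. It is enough to show that $w$ is tight on $H$, since then $H=G$.

Whenever $y$ is the last child of $x$ in $H$, we have $w(H_x)-w(H_y)<\varepsilon$, because otherwise we could undo the rotation at $x$. In particular these differences are at most $0$. Adding them along the rightmost branch of $H_x$, we get $w(H_x)-w(H_z)<\varepsilon$ for every $z\ne x$ on that branch. Now let $P$ be a nonempty proper prefix of $H_x$. By (S), $H_x\setminus P$ is a disjoint union of subtrees. All of them have nonnegative weight, and the one containing the largest node of $H_x$ is such an $H_z$. Therefore
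\[
w(P)\le w(H_x)-w(H_z)<\varepsilon. \qedhere
\]
\end{proof}

For context, the forest on which $w$ is tight is essentially the Cartesian tree \cite{Vuillemin} of the suffix sums of $w$. When these sums are distinct, the lemma is a variant of the known description of the linear extensions of a forest as an interval of the weak order \cite{BW,CP}. Neither fact is used below.

\section{Initial Rise}
\label{sec:rise}

\subsection{Initial rise of forests}

Let $I=[G,F]$ be an interval. Its number of \emph{lower contacts}, $\trees(I)$, counts the returns of the Dyck path of $G$ to the axis. This is the number $\trees(G)$ of trees of $G$. Its \emph{initial rise}, $\ir(I)$, counts the initial up steps of the Dyck path of $F$. This is the number of nodes on the leftmost branch of the first tree of $F$. We also use the \emph{final descent} $\fd(I)$, the number of nodes on the rightmost branch of the last tree of $F$.

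\begin{Theorem}[\cite{CCP,Pons}]
\label{thm:rise}
There is an explicit involution $\beta$ on Tamari intervals of size $n$ such that $\trees(\beta(I))=\ir(I)$ and $\ir(\beta(I))=\trees(I)$.
\end{Theorem}

\subsection{Two reflections of intervals}

In this section $\varepsilon=1$. A \emph{positive labelling} of $F$ gives each node an integer at most $1$, in such a way that every subtree has positive weight. Up to a change of notation, these are the grafting trees of \cite{Pons}. The \emph{\L{}ukasiewicz word} $b(G)$ of a forest $G$ is given by
\begin{equation}
b(G)_x=1-(\text{number of children of $x$ in $G$}).
\end{equation}
Its total weight is $\trees(G)$.

\begin{Proposition}
\label{prop:luk}
The map $G\mapsto b(G)$ is a bijection from the forests $G\le F$ to the positive labellings of $F$.
\end{Proposition}

\begin{proof}
Let $P$ be a nonempty prefix of $G_x$. Every node of $P$ except $x$ has its parent in $P$, so the weight of $P$ under $b(G)$ is $1$ minus the number of nodes outside $P$ with a parent in $P$. This is $1$ if $P=G_x$, and at most $0$ otherwise. Thus $b(G)$ is tight on $G$. It follows that $b$ is injective and, by Lemma~\ref{lem:main}, that $b(G)$ is a positive labelling of $F$ exactly when $G\le F$.

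It remains to write any positive labelling $w$ of $F$ as $b(G)$. Build $G$ from right to left. When the nodes after $x$ form $w_{x+1}+\dots+w_n$ trees, attach the first $1-w_x$ of them to a new root $x$. There are enough trees because $w_x+\dots+w_n\ge1$ by (S), and this sum is the new number of trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rise}]
By Proposition~\ref{prop:luk}, an interval $I$ is a forest with a positive labelling, and $\trees(I)$ is the sum of the labels. Reflect this forest from left to right, each node carrying its label. Subtree weights are unchanged, so this defines an involution $\phi$ on intervals. It preserves $\trees$ and exchanges $\ir$ with $\fd$.

The left-right reflection $T\mapsto T^*$ of \emph{binary} trees reverses rotations, so $\psi([S,T])=[T^*,S^*]$ is a second involution on intervals. By the definition of the final forest of $T$, its roots form the left branch of $T$ (the root, its left child, and so on), while the rightmost branch of its last tree is the right branch of $T$. Hence $\psi$ exchanges $\trees$ with $\fd$.

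The conjugate $\beta=\phi\psi\phi$ is an involution, and
\[
\trees(\phi\psi\phi(I))=\trees(\psi\phi(I))=\fd(\phi(I))=\ir(I).
\]
Replacing $I$ by $\beta(I)$ gives the other equality.
\end{proof}

\subsection{Example}

We take the interval of \cite[Section 3.3]{CCP}, and list the children of a node in brackets after it.
\[
\begin{array}{c|l|l|l|c}
 & G & F & b(G) & (\trees,\ir,\fd)\\ \hline
I & 1\ 2[3]\ 4[5]\ 6 & 1\ 2[3]\ 4[5\ 6] & (1,0,1,0,1,1) & (4,1,2)\\
\phi(I) & 1[2]\ 3\ 4[5]\ 6 & 1[2\ 3]\ 4[5]\ 6 & (0,1,1,0,1,1) & (4,2,1)\\
\psi\phi(I) & 1[2\ 3[4[5]\ 6]] & 1[2\ 3[4[5\ 6]]] & (-1,1,-1,0,1,1) & (1,2,4)\\
\beta(I) & 1[2[3[4]\ 5]\ 6] & 1[2[3[4\ 5]]\ 6] & (-1,-1,0,1,1,1) & (1,4,2)
\end{array}
\]
The last line is the interval found there by recursion.

\subsection{Other comments}

The factorization $\beta=\phi\psi\phi$ is due to Pons \cite{Pons}, who calls $\phi$ the left branch involution and $\psi$ the complement. What is shortened here is the proof that it works, as Proposition~\ref{prop:luk} replaces the construction and the decomposition of interval-posets. Pons also remarks that $\beta$ coincides with the recursive map of \cite{CCP}. We neither use nor prove this identification.

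\section{Flows}
\label{sec:flows}

\subsection{Definition}

In this section $\varepsilon=0$. A \emph{flow} on $F$ gives each node $x$ an integer \emph{input} $w_x\ge-1$, in such a way that every \emph{outgoing rate} $w(F_x)$ is nonnegative. In other words, it is a word with letters at least $-1$ that fits $F$. Its \emph{exit rate} is $r(w)=w_1+\dots+w_n$, and it is \emph{closed} if $r(w)=0$.

Define the word $a(G)=(a_1,\dots,a_n)$ of a forest $G$ by writing its Dyck path as
\begin{equation}
UD^{1+a_1}\,UD^{1+a_2}\cdots UD^{1+a_n}.
\end{equation}
This word determines $G$, its letters are at least $-1$, and their sum is $0$.

\begin{Theorem}[\cite{CCP}]
\label{thm:flows}
For every ordered forest $F$, the map $G\mapsto a(G)$ is a bijection from the forests $G\le F$ to the closed flows on $F$. In particular, $F$ has as many closed flows as there are binary trees $S\le T(F)$ in the Tamari order.
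\end{Theorem}

\subsection{Bijection between flows and intervals}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
Let $h_x$ be the depth of $x$ in $G$, which is the height of the Dyck path before its $x$-th up step, and put $h_{n+1}=0$. Then $a_x=h_x-h_{x+1}$, so the segment $\{x,\dots,j-1\}$ has weight $h_x-h_j$. The first $j>x$ with $h_j\le h_x$ is the first integer after $G_x$. Thus $a(G)$ is tight on $G$. By Lemma~\ref{lem:main}, it is a closed flow on $F$ exactly when $G\le F$.

Conversely, let $w$ be a closed flow on $F$. After its first $x$ blocks, the path $UD^{1+w_1}\cdots UD^{1+w_n}$ is at height
\[
-(w_1+\dots+w_x)=w_{x+1}+\dots+w_n,
\]
which is nonnegative by (S), and zero for $x=n$. So it is the Dyck path of a forest $G$, and $w=a(G)$.
\end{proof}

For example, the five forests of size $3$ have the words
\[
(0,0,0),\quad(-1,1,0),\quad(-1,0,1),\quad(0,-1,1),\quad(-1,-1,2).
\]
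On $F=1[2\ 3]$, the last two give a negative rate to the leaf $2$. The first three are the closed flows of $F$, and they encode the three forests $G\le F$.

\subsection{Statistics and open flows}

The integer $1+a_j$ counts the nodes $x$ with $\max G_x=j$. So each node of $G$ with a child has input $-1$ and adds one unit to the input of its last descendant. This is the rule by which \cite{CCP} reads a flow on an interval-poset. The two bijections are therefore the same, and they carry the same statistics. In particular, the inputs $-1$ are the non-leaf nodes of $G$.

The lemma also covers flows that are not closed, which proves the formula announced in \cite[Section 4.3]{CCP}.

\begin{Proposition}
Each flow on $F$ is obtained exactly once by choosing $G\le F$ and adding a nonnegative integer to $a(G)$ at the last node of each tree of $G$. Consequently,
\begin{equation}
\label{eq:open}
\sum_{w\text{ flow on }F}t^{r(w)}=\sum_{G\le F}\left(\frac1{1-t}\right)^{\trees(G)}.
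\end{equation}
\end{Proposition}

\begin{proof}
Let $G$ be any forest. The last node of a tree of $G$ lies in no proper prefix of a subtree, so a word obtained from $a(G)$ by such additions is still tight on $G$. It therefore determines $G$ and the added integers, whose sum is its total weight. By Lemma~\ref{lem:main}, it is a flow on $F$ exactly when $G\le F$.

Now let $w$ be any flow on $F$. By (S), every suffix of $UD^{1+w_1}\cdots UD^{1+w_n}$ has at least as many letters $D$ as letters $U$, so every $U$ is matched with a later $D$. The path thus factors as $Q_1D^{c_1}\cdots Q_kD^{c_k}$, where $c_i\ge0$ and $Q_i$ is the Dyck path of a single tree. If $G$ is the forest of these trees, then $w$ is $a(G)$ with $c_i$ added at the last node of the $i$-th tree.
\end{proof}

The left side of \eqref{eq:open} does not depend on the order of siblings in $F$. Hence reflecting $F$ does not change the distribution of $\trees(G)$ over $G\le F$. This is the identity that $\phi$ realizes bijectively in Section~\ref{sec:rise}. The symmetry of contacts and initial rise thus also follows from the count of flows and the self-duality of the Tamari lattice.

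\end{document}
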